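# Reachability problems in one-dimensional affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability for machines with one integer register and affine updates was shown to be decidable by Finkel, Göller and Haase, while Bell and Potapov showed that it is undecidable for two rational registers. In this paper we settle the case of a finite-state machine with one rational register. The problem is undecidable, even if the only instructions are to add or subtract $1$ and to multiply or divide by $2$ or $3$. It follows from the proof that the affine group of a subring $R$ of $\mathbb Q$ has decidable rational subset membership problem if and only if at most one prime is invertible in $R$.

## 1. Introduction

In [1] Bell and Potapov considered the following question. Given finitely many affine maps with rational coefficients, and two rational points, can the first point be carried to the second by a sequence of these maps? They showed that this is undecidable for maps of the plane. More generally the order in which the maps are applied may be restricted by a finite automaton, and one then speaks of a machine with affine updates. For machines with a single integer register reachability is decidable [4], and is in fact PSPACE-complete [8].

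The case of a single rational register was left open (see [1] and [8]). To our knowledge it has remained so, both with and without the automaton. The difficulty is that the machine cannot inspect its register. Two counters may be stored in a number $2^m3^n$, but there is no way to test them, since division by $2$ is always allowed and a later multiplication hides the fact that a fraction occurred. An entire computation has to be certified by the single equation which says that the final value is correct.

The question belongs equally to group theory. A subset of a group is *rational* if it is the set of labels of the successful paths of a finite automaton. If the multipliers of a machine are all powers of one integer $q\ge2$ then its reachability problem is a problem about rational subsets of the Baumslag–Solitar group $\mathbb Z[1/q]\rtimes\mathbb Z$. Cadilhac, Chistikov and Zetzsche [2] proved that membership of such subsets is decidable. The next groups to consider are the finitely presented metabelian groups
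$$\Gamma(p,q)=\mathbb Z[1/pq]\rtimes\mathbb Z^2,$$
where $p,q\ge 2$ are coprime and the generators of $\mathbb Z^2$ act as multiplication by $p$ and $q$.

We show that reachability and rational subset membership are undecidable in every group $\Gamma(p,q)$. This holds for a fixed machine, and for a fixed rational subset which is a product of ten finitely generated submonoids (Theorem 3.4). Together with [2] this determines the subrings of $\mathbb Q$ over which the two problems are decidable (Corollary 3.6).

The proof uses multiplication to copy a string of digits. The low order digits of $q^x$, in base $p$, can be prescribed almost at will by choosing $x$. If they consist of a few isolated ones then the low order digits of $q^xW$ display several shifted copies of $W$. A finite automaton which reads these copies side by side can check that $W$ records a computation of a Turing machine. The main task is to verify the digits of $q^x$ and the digits of $q^xW$ by means of one equation, in such a way that an error in the first cannot cancel an error in the second.

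Three ingredients have precedents. The description of a product of affine maps by a cursor which moves along a digit expansion is that of [2]. The occurrence of arbitrary patterns among the digits of powers of a second base was used by Hieronymi and Schulz [7] to prove undecidability of certain first-order theories. Checking a computation by comparing it with its own shifts is the familiar method of tiling arguments, which Lohrey and Steinberg [9] applied to rational subsets of metabelian groups.

The paper is arranged as follows. Section 2 fixes notation. In Section 3 we describe the decision problems, state the main result, Theorem 3.4, and deduce it from the more precise Theorem 3.5. The remaining sections prove Theorem 3.5. Section 4 puts the halting problem in a suitable form and Section 5 contains the facts about digits that we need. The machine is constructed in Section 6. In Section 7 we show that its final equation splits into two, and the proof is completed in Section 8.

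The control states are used in an essential way. We do not decide the problem for a finite set of affine maps which may be applied in any order, nor the reachability problem for deterministic piecewise affine maps. It seems likely that coprimality of $p$ and $q$ can be weakened to multiplicative independence, but the argument given here does not show this.

## 2. Affine machines

For $d,\mu\in\mathbb Q$, with $\mu\ne0$, let $[d,\mu]$ denote the map
$$z\longmapsto (z+d)/\mu .$$
Every invertible affine map of $\mathbb Q$ has this form. We compose maps from left to right, so
$$[d,\mu][d',\mu']=[d+\mu d',\mu\mu'].$$
Thus $[d,\mu]\mapsto\left(\begin{smallmatrix}\mu&d\\0&1\end{smallmatrix}\right)$ is an injective homomorphism, and
$$[d_1,\mu_1]\cdots[d_n,\mu_n]=\Big[\sum_{i=1}^n d_i\,\mu_1\cdots\mu_{i-1},\ \mu_1\cdots\mu_n\Big].\tag{2.1}$$

It is convenient to read (2.1) as follows. A cursor starts at *position* $1$. When the cursor is at position $P$ the factor $[d,\mu]$ *writes* the number $dP$ and then moves the cursor to position $\mu P$. The sum of the numbers written is called the *value* of the product. A product maps $0$ to $0$ if and only if its value is $0$.

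If $R$ is a subring of $\mathbb Q$, define
$$\mathrm{Aff}(R)=\{[d,\mu]: d\in R,\ \mu\in R^\times\}.$$
For coprime integers $p,q\ge2$ define
$$\Gamma(p,q)=\{[d,p^iq^j]: d\in\mathbb Z[1/pq],\ i,j\in\mathbb Z\}.$$
Since $[0,\mu][1,1][0,\mu^{-1}]=[\mu,1]$, this group is generated as a monoid by the six *elementary* maps
$$z\mapsto z+1,\quad z\mapsto z-1,\quad z\mapsto pz,\quad z\mapsto z/p,\quad z\mapsto qz,\quad z\mapsto z/q.$$
An element of $\Gamma(p,q)$ can be effectively expressed as a product of elementary maps.

**Definition 2.1.** A *machine* $\mathcal M$ over a group $\Gamma$ is a finite directed graph, with an initial and a final vertex, whose edges are labelled by elements of $\Gamma$. The vertices are called *states*. A path from the initial to the final state is *successful*, and its *label* is the product of the labels of its edges. The set of labels of successful paths is denoted $L(\mathcal M)$, and sets of this form are called *rational*. If $\Gamma\le\mathrm{Aff}(\mathbb Q)$ we say that $\mathcal M$ *takes $z$ to $z'$* if some element of $L(\mathcal M)$ maps $z$ to $z'$.

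**Definition 2.2.** A machine is a *chain of length $n$* if it has states $1,\dots,n+1$, of which $1$ is initial and $n+1$ is final, and its edges consist of loops at the states $1,\dots,n$ together with one edge from $i$ to $i+1$, for each $i\le n$. The latter edge is called the *exit* from $i$.

## 3. Decision problems

The *rational subset membership problem* in $\Gamma$ is to determine, given a machine $\mathcal M$ over $\Gamma$ and an element $g\in\Gamma$, whether $g\in L(\mathcal M)$. The *reachability problem* in $\mathrm{Aff}(R)$ is to determine, given a machine $\mathcal M$ over $\mathrm{Aff}(R)$ and $z,z'\in R$, whether $\mathcal M$ takes $z$ to $z'$.

**Example 3.1.** Suppose that the labels are maps $z\mapsto az+b$, not necessarily invertible, with $a,b\in\mathbb Z$. Fremont [5] showed that reachability between integers is decidable if there is only one state. Finkel, Göller and Haase [4] showed that it is decidable for any number of states, even for polynomial maps. The reason is that a large integer can be made smaller only by steps of bounded size. This fails once division is allowed.

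**Example 3.2.** The rational subset membership problem is decidable in $BS(1,q)=\mathbb Z[1/q]\rtimes\mathbb Z$, for all $q\ge2$ [2]. Decidability passes from a finitely generated group to any group containing it with finite index [6]. For $GL(2,\mathbb Q)$, Diekert, Potapov and Semukhin [3] proved decidability for a restricted class of rational subsets, which they call flat.

**Example 3.3.** The rational subset membership problem is undecidable in the metabelian groups $(\mathbb Z/2\mathbb Z)\wr\mathbb Z^2$ and $\mathbb Z\wr\mathbb Z$ (see [9] and [10]). In these groups the base provides infinitely many independent cells in which to store a computation. In $\Gamma(p,q)$ the base is a subgroup of $\mathbb Q$, so any two of its elements are dependent, and those constructions do not carry over.

Our main result is the following.

**Theorem 3.4.** *Let $p,q\ge2$ be coprime integers.*

1. *It is undecidable whether a given machine, all of whose labels are elementary maps, takes $0$ to $0$.*
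2. *There is a fixed machine, all of whose labels are elementary maps, for which it is undecidable whether a given $z\in\mathbb Z[1/pq]$ is taken to $0$.*
3. *There are finitely generated submonoids $S_1,\dots,S_{10}$ of $\Gamma(p,q)$ such that membership of $S_1\cdots S_{10}$ is undecidable. In particular the rational subset membership problem in $\Gamma(p,q)$ is undecidable.*

We deduce this from the next theorem, the proof of which occupies Sections 4 to 8.

**Theorem 3.5.** *Let $p,q\ge2$ be coprime integers. There exist a non-recursive set $H\subseteq\{2,3,\dots\}$, a chain $\mathcal M$ of length $10$ over $\Gamma(p,q)$, and a computable sequence $(g_t)_{t\ge2}$ of elements of $\Gamma(p,q)$, such that the following are equivalent for all $t\ge2$.*

*(i) $t\in H$.*

*(ii) $g_tL(\mathcal M)$ contains the identity.*

*(iii) $g_tL(\mathcal M)$ contains an element which maps $0$ to $0$.*

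*Proof of Theorem 3.4.* Subdivide the edges of $\mathcal M$ to obtain a machine $\mathcal M'$, with elementary labels, such that $L(\mathcal M')=L(\mathcal M)$. Let $z_t$ be the image of $0$ under $g_t$. Then $\mathcal M'$ takes $z_t$ to $0$ if and only if $t\in H$, which proves the second statement. For the first, add a new initial state and join it to the old one by a path of elementary maps with label $g_t$.

Now let $T_i$ be the monoid generated by the labels of the loops of $\mathcal M$ at state $i$, and let $e_i$ be the label of the exit from $i$. Set $f_i=e_1\cdots e_{i-1}$ and $S_i=f_iT_if_i^{-1}$. Then
$$L(\mathcal M)=T_1e_1\cdots T_{10}e_{10}=S_1\cdots S_{10}f_{11}.$$
Hence $t\in H$ if and only if $g_t^{-1}f_{11}^{-1}\in S_1\cdots S_{10}$. ∎

**Corollary 3.6.** *Let $R$ be a subring of $\mathbb Q$. The following are equivalent.*

1. *The rational subset membership problem in $\mathrm{Aff}(R)$ is decidable.*
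2. *The reachability problem in $\mathrm{Aff}(R)$ is decidable.*
3. *At most one prime is invertible in $R$.*

*Proof.* If distinct primes $p$ and $q$ are invertible then $\Gamma(p,q)\le\mathrm{Aff}(R)$, and both problems are undecidable by Theorem 3.4.

Otherwise $\mathrm{Aff}(R)\le\mathrm{Aff}(\mathbb Z[1/p])$, for some prime $p$. The latter group contains $BS(1,p)$ with index $2$, so rational subset membership is decidable, by the results quoted in Example 3.2. The stabiliser $K=\{[0,\mu]:\mu\in R^\times\}$ of $0$ is finitely generated, and a machine $\mathcal N$ takes $z$ to $z'$ if and only if the rational set $[z,1]\,L(\mathcal N)\,[-z',1]\,K$ contains the identity. Hence reachability is decidable too. ∎

**Corollary 3.7.** *The rational subset membership problem is undecidable in the group of upper triangular matrices of $SL(2,\mathbb Z[1/6])$, and so in $GL(2,\mathbb Q)$.*

*Proof.* The map $[d,r^2]\mapsto\left(\begin{smallmatrix}r&d/r\\0&1/r\end{smallmatrix}\right)$, where $r>0$, embeds $\Gamma(4,9)$ in this group. ∎

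## 4. Admissible sequences

Let $\sigma\ge2$ be an integer and let $E$ be a subset of $\{1,\dots,\sigma\}\times\{0,\dots,\sigma\}^3$.

**Definition 4.1.** Let $2\le t<s$ and $L\ge2$. Given integers $w_0,\dots,w_{L-1}$, set $w_i=0$ for $i<0$. The sequence $w_0,\dots,w_{L-1}$ is *$(t,s)$-admissible* if $w_0=1$,
$$(w_i,w_{i-1},w_{i-t},w_{i-s})\in E,\quad\text{for }1\le i\le L-1,$$
and this quadruple equals $(2,2,2,2)$ when $i=L-1$.

**Lemma 4.2.** *There exist $\sigma$ and $E$, with $(2,2,2,2)\in E$, such that the set*
$$H=\{t\ge2:\text{ there is a $(t,s)$-admissible sequence, for some } s>t\}$$
*is not recursive.*

*Proof.* Fix a deterministic Turing machine $T$, with a tape which is infinite to the right, such that the set of $t\ge2$ for which $T$ halts on input $1^{t-1}$ is not recursive. Write configurations as words with one letter for each cell, the letter of the scanned cell also recording the state. For $2\le t<s$, a *$(t,s)$-history* is a word
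$$\triangleright\,C_0\,\#\,C_1\,\#\cdots\#\,C_r\,\#$$
in which each $C_i$ has length $s-1$, $C_0$ is the initial configuration for input $1^{t-1}$, padded with blanks, $C_{i+1}$ is the successor of $C_i$, and $C_r$ is halting. Then $T$ halts on $1^{t-1}$ if and only if there is a $(t,s)$-history for some $s>t$.

Let $\Delta$ be the alphabet of histories. Given a word $c=c_0\cdots c_{l-1}$ over $\Delta$, put $c_i=\bot$ for $i<0$, and let $c^{(t,s)}$ be the word on three tracks whose $i$th letter is $(c_i,c_{i-t},c_{i-s})$, for $0\le i<l$. The word $c$ is a $(t,s)$-history if and only if $c^{(t,s)}$ satisfies the following conditions.

(a) The first track begins with $\triangleright$, contains no other $\triangleright$, and ends with $\#$. It shows $\#$ exactly where the third track shows $\triangleright$ or $\#$.

(b) Between the first two separators, the first track shows $1$ where the second track shows $\bot$, and a blank elsewhere. The first of these cells, and no other, is scanned, and it carries the initial state.

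(c) Between any later pair of consecutive separators, the first track is the successor of the third.

(d) The last block of the first track contains the halting state.

Indeed (a) places the separators precisely at the multiples of $s$, so that each block lies alongside the preceding one. These conditions define a regular language which does not depend on $t$ or $s$. Let $\mathcal A$ be a complete deterministic finite automaton which accepts it.

Consider the set of all pairs consisting of a letter of $\Delta$ and a state of $\mathcal A$, together with one padding symbol. Number its elements $1,\dots,\sigma$, so that $2$ is the padding symbol and $1$ is the pair consisting of $\triangleright$ and the state which $\mathcal A$ reaches from its initial state on reading $(\triangleright,\bot,\bot)$. Regard $0$ as having letter $\bot$. Let $E$ consist of the quadruples $(e_0,e_1,e_2,e_3)$, with $e_0,e_1\ne0$, such that either

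- no $e_i$ equals $2$, and $\mathcal A$ passes from the state of $e_1$ to the state of $e_0$ on reading the triple of letters of $e_0,e_2,e_3$; or
- $e_0=2$, and $e_1$ either equals $2$ or has an accepting state.

Given a $(t,s)$-history $c$, let $w_i$ be the pair consisting of $c_i$ and the state of $\mathcal A$ after reading letters $0,\dots,i$ of $c^{(t,s)}$. Appending $s+1$ terms equal to $2$ gives a $(t,s)$-admissible sequence.

Conversely, given a $(t,s)$-admissible sequence, let $l\ge1$ be least such that $w_l=2$, and let $c$ be the word formed by the letters of $w_0,\dots,w_{l-1}$. The states of these terms trace the run of $\mathcal A$ on $c^{(t,s)}$, and the last of them is accepting. So $c$ is a $(t,s)$-history. Therefore $t\in H$ if and only if $T$ halts on $1^{t-1}$. ∎

From now on $\sigma$, $E$ and $H$ are as in Lemma 4.2, and $p,q\ge2$ are fixed coprime integers.

## 5. Digits

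The first lemma is standard and we include the proof for completeness.

**Lemma 5.1.** *There is an integer $\gamma_0\ge1$ with the following property. For every integer $U\equiv1\pmod{p^{\gamma_0}}$ and every $N\ge1$ there exists $x\ge0$ such that $q^x\equiv U\pmod{p^N}$.*

*Proof.* Choose a power $g>1$ of $q$ with $g\equiv1\pmod{p^2}$. For each prime $\ell$ dividing $p$ let $\ell^{a(\ell)}$ be the exact power of $\ell$ dividing $g-1$, and let $\gamma_0$ be the largest of the $a(\ell)$.

Fix $\ell$ and write $a=a(\ell)$. As $a\ge2$, the binomial theorem and induction show that $\ell^{a+i}$ is the exact power of $\ell$ dividing $g^{\ell^i}-1$. Choose $b\ge a$ such that $\ell^b$ is at least the power of $\ell$ dividing $p^N$. The residues modulo $\ell^b$ which are congruent to $1$ modulo $\ell^a$ form a group of order $\ell^{b-a}$, and $g$ is an element of order $\ell^{b-a}$. Hence $g^y\equiv U\pmod{\ell^b}$ for all $y\ge0$ in some residue class modulo $\ell^{b-a}$. The Chinese remainder theorem gives one $y$ which serves for all $\ell$. ∎

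Fix $\gamma\ge\gamma_0$ such that $G=p^\gamma$ is greater than both $\sigma$ and $q$, and set
$$\beta=G^5 .$$
The *$i$th digit* of a non-negative integer is the coefficient of $\beta^i$ in its expansion in base $\beta$. For $0\le e_0,\dots,e_3<G$ define
$$\langle e_0,e_1,e_2,e_3\rangle=e_0+e_1G+e_2G^2+e_3G^3 .$$
This number determines $e_0,\dots,e_3$. Let $D$ be the set of numbers arising in this way from elements of $E$, and let $\omega=\langle2,2,2,2\rangle\in D$. Note that
$$1\le d<G^4,\quad\text{for all } d\in D.\tag{5.1}$$
For $2\le t<s<n$ define
$$U(t,s,n)=1+G\beta+G^2\beta^t+G^3\beta^s+G^4\beta^n .$$
Then $U(t,s,n)<\beta^{n+1}$ and $U(t,s,n)\equiv1\pmod{p^{\gamma_0}}$.

**Lemma 5.2.** *Let $W$ be a non-negative integer whose digits $w_0,w_1,\dots$ are all less than $G$, and set $w_i=0$ for $i<0$. Then the $i$th digit of $U(t,s,n)W$ is*
$$\langle w_i,w_{i-1},w_{i-t},w_{i-s}\rangle+G^4w_{i-n}.$$

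*Proof.* This is the coefficient of $\beta^i$ obtained on multiplying out. It is at most $G^5-1$, so there are no carries. ∎

The *order* of a non-zero element $z\in\mathbb Z[1/pq]$ is the largest integer $k$ such that $z\in p^k\,\mathbb Z[1/q]$. It exists because $p\ge2$ is coprime to $q$. We use two properties of order, neither of which requires $p$ to be prime.

**O1.** If $N$ is an integer congruent to $1$ modulo $p$ then $\pm p^iq^jN$ has order $i$, for all $i,j\in\mathbb Z$.

**O2.** If a sum of non-zero terms is zero then the least order of a term is attained at least twice.

## 6. The machine

For $t\ge2$ define
$$g_t=\Big[\frac1{pq}-1-G\beta-G^2\beta^t,\ \beta^{t+1}\Big].$$
Let $\mathcal M$ be the chain of length $10$ given by the following table. All its labels lie in $\Gamma(p,q)$, and it does not depend on $t$.

| State | Loops | Exit |
|---|---|---|
| 1 | $[0,\beta]$ | $[-G^3,\beta]$ |
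| 2 | $[0,\beta]$ | $[-G^4,\beta]$ |
| 3 | $[-d,\beta]$, for $d=0,\dots,\beta-1$ | $[0,\beta^2]$ |
| 4 | $[0,q\beta]$ | $[p,\beta]$ |
| 5 | $[pd,\beta]$, for $d=0,\dots,G-1$ | $[0,1]$ |
| 6 | $[0,1/\beta]$ | $[1,1]$ |
| 7 | $[0,\beta]$ | $[0,1]$ |
| 8 | $[-pd/q,\,1/q]$, for $d=0,\dots,q-1$ | $[-p\omega/\beta,\,1/\beta]$ |
| 9 | $[-pd/\beta,\,1/\beta]$, for $d\in D$ | $[-p/\beta,\,1/\beta]$ |
| 10 | $[0,1/\beta]$ | $[-1/pq,\,1]$ |

Informally, $g_t$ and states 1 to 3 subtract a number $V$ whose low digits are those of some $U(t,s,n)$. State 4 introduces a factor $q^x$. States 5 and 6 add $q^xW$, high up, and $q^x$, low down. States 8 and 9 subtract a number whose low digits encode an admissible sequence. The two terms with denominator $pq$ force the cursor to return to position $1$.

We now make this precise. Take a successful path, with label $g$, and let $r_i$ be the number of loops it uses at state $i$. Define
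$$\begin{aligned}
s&=t+1+r_1,& n&=s+1+r_2,& x&=r_4,& y&=r_8,\\
h&=n+3+r_3+x,& a&=h+1+r_5-r_6,& L&=r_9+2,\\
k&=a+r_7-L,& b&=k-r_{10}.
\end{aligned}\tag{6.1}$$
The integers $a$, $k$ and $b$ may be negative.

**Lemma 6.1.** *We have $g_tg=[S,\ q^{x-y}\beta^b]$, where*
$$S=\frac1{pq}-\frac{q^{x-y}\beta^b}{pq}\;-\;V+q^x\beta^a\;+\;pq^x\beta^hW-pq^{x-y}\beta^k(M+\beta^LJ),\tag{6.2}$$
*and $V$, $W$, $J$ and $M$ are integers such that*

1. *$V=U(t,s,n)+\beta^{n+1}K$, for an integer $K$ with $0\le K<\beta^{r_3}$;*
2. *$W=\sum_{i=0}^{r_5}w_i\beta^i$, with $w_0=1$ and $0\le w_i<G$;*
3. *$0\le J<q^y$;*
4. *$M=\sum_{i=0}^{L-1}m_i\beta^i$, with $m_0=1$, $m_{L-1}=\omega$ and $m_i\in D$ for $0<i<L-1$.*

*Every choice of non-negative integers $r_1,\dots,r_{10}$, and of $V$, $W$, $J$ and $M$ satisfying these conditions, arises from a successful path.*

*Proof.* We follow the cursor, using (2.1). After $g_t$ it is at position $\beta^{t+1}$. The exits from states 1 and 2 write $-G^3\beta^s$ and $-G^4\beta^n$, and the loops at state 3 write $-\beta^{n+1}K$, one digit at a time. At this point the total written is $1/pq-V$.

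The exit from state 3 and the loops at state 4 bring the cursor to $q^x\beta^h$. The exit from state 4 and the loops at state 5 write $pq^x\beta^hW$ and leave the cursor at $q^x\beta^{h+1+r_5}$. The loops at state 6 move it to $q^x\beta^a$, and the exit writes $q^x\beta^a$. The loops at state 7 move it to $q^x\beta^{k+L}$.

Suppose that the $i$th loop used at state 8 has parameter $d_i$. This loop writes $-pd_iq^{x-i}\beta^{k+L}$. Together these loops therefore write $-pq^{x-y}\beta^{k+L}J$, where $J=\sum_{i=1}^y d_iq^{y-i}$, and they leave the cursor at $q^{x-y}\beta^{k+L}$.

The exit from state 8 and the loops and exit at state 9 write $-pq^{x-y}\beta^kM$, starting with the highest digit, and leave the cursor at $q^{x-y}\beta^k$. Finally the loops at state 10 move the cursor to $q^{x-y}\beta^b$ and the exit writes the second term of (6.2).

The last statement holds because the loops at each state may be chosen freely. ∎

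## 7. Cancellation

Throughout this section we use the notation of Lemma 6.1 and assume that $S=0$. We show that the six terms of (6.2) cancel in consecutive pairs.

**Lemma 7.1.** *$x=y$.*

*Proof.* If $y<x$ then every term of (6.2) except the first lies in $\mathbb Z[1/p]$. If $y>x$ then, after multiplication by $q^{y-x}$, every term except the second lies in $\mathbb Z[1/p]$, and the second becomes $-\beta^b/pq$. In both cases $S=0$ implies that $1/q\in\mathbb Z[1/p]$, which is false. ∎

**Lemma 7.2.** *$a=b=0$.*

*Proof.* The integers $V$, $W$ and $M+\beta^LJ$ are all congruent to $1$ modulo $p$. As $\beta=p^{5\gamma}$, it follows from O1 that the six terms of (6.2) have orders
$$-1,\quad 5\gamma b-1,\qquad 0,\quad 5\gamma a,\qquad 5\gamma h+1,\quad 5\gamma k+1 .$$
Terms of different pairs have orders which are distinct modulo $5\gamma$. By O2 the least order is therefore shared by the two terms of one pair. The least order is negative, while the second and third pairs each contain a term of non-negative order. So it is shared by the first pair, and $b=0$.

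By Lemma 7.1 the first two terms now cancel, and we may apply O2 to the other four. Their least order is at most $0$, and $5\gamma h+1>0$, so it is shared by the second pair. Thus $a=0$. ∎

Setting $\delta=q^x-V$, the equation $S=0$ becomes
$$\delta+pq^x\beta^hW=p\beta^k(M+\beta^LJ).\tag{7.1}$$
From (6.1) we have $0<V<\beta^{n+1+r_3}\le\beta^{h-2}$ and $0<q^x\le\beta^x<\beta^{h-2}$. Hence
$$|\delta|<\beta^{h-2}.\tag{7.2}$$
This estimate is the reason for the factor $\beta$ in the loop at state 4. However large $x$ may be, the digits of $q^x$ end before those of $\beta^hW$ begin.

**Lemma 7.3.** *$k\ge0$ and $k+L\ge h$.*

*Proof.* The left hand side of (7.1) is an integer and the right hand side has order $5\gamma k+1$, so $k\ge0$. Since $M<\beta^L$ and $J\le q^x-1$, the right hand side is less than $pq^x\beta^{k+L}$. Since $W\ge1$, it follows from (7.2) that the left hand side is greater than
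$$pq^x\beta^h-\beta^{h-2}>pq^x\beta^{h-1}.$$
Therefore $k+L>h-1$. ∎

**Proposition 7.4.** *$q^x=V$ and $q^xW=M+\beta^LJ$.*

*Proof.* By Lemma 7.3, $\beta^kM$ is an integer. Let $\rho$ be its least non-negative residue modulo $\beta^h$. As $k+L\ge h$, reduction of (7.1) gives
$$\delta\equiv p\rho\pmod{p\beta^h}.\tag{7.3}$$

Suppose that $k<h$. Then $0\le h-1-k\le L-1$, so digit $h-1$ of $\beta^kM$ is $m_{h-1-k}$. By (5.1), and because $m_0=1$, this digit is at least $1$ and less than $G^4$. Hence
$$\beta^{h-1}\le\rho<G^4\beta^{h-1}.$$
Using (7.2) we obtain
$$0<p\rho-\delta<p(G^4+1)\beta^{h-1}\le p\beta^h,$$
contrary to (7.3).

Thus $k\ge h$, so $\rho=0$. Now (7.2) and (7.3) imply that $\delta=0$, that is, $q^x=V$. Comparing orders in (7.1) gives $k=h$, and the second equality follows on dividing by $p\beta^h$. ∎

## 8. Proof of Theorem 3.5

Let $H$ be the set of Lemma 4.2 and let $\mathcal M$ and $g_t$ be as in Section 6. It is clear that (ii) implies (iii).

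Suppose that (iii) holds. Then there is a successful path for which $S=0$. Write $U=U(t,s,n)$, and extend the digits $w_i$ of $W$ by setting $w_i=0$ for $i<0$ and $i>r_5$. By Proposition 7.4 and Lemma 6.1,
$$q^x\equiv U\pmod{\beta^{n+1}}\quad\text{and}\quad q^xW\equiv M\pmod{\beta^L}.$$
Therefore $M$ and $UW$ have the same $i$th digit, for all $i<\min\{L,n+1\}$.

By Lemma 5.2 the $n$th digit of $UW$ is at least $G^4w_0=G^4$, whereas every digit of $M$ is less than $G^4$. It follows that $L\le n$. Lemma 5.2 now gives
$$m_i=\langle w_i,w_{i-1},w_{i-t},w_{i-s}\rangle,\quad\text{for }0\le i\le L-1.\tag{8.1}$$
As $m_i\in D$ for $i\ge1$, and $m_{L-1}=\omega$, the sequence $w_0,\dots,w_{L-1}$ is $(t,s)$-admissible. Hence $t\in H$, and (iii) implies (i).

Finally suppose that $t\in H$, and let $w_0,\dots,w_{L-1}$ be a $(t,s)$-admissible sequence. Define $m_i$ by (8.1) and set
$$W=\sum_{i=0}^{L-1}w_i\beta^i,\qquad M=\sum_{i=0}^{L-1}m_i\beta^i,\qquad n=\max\{L,s+1\},\qquad U=U(t,s,n).$$
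Then $m_0=1$, $m_{L-1}=\omega$, and $m_i\in D$ for $i\ge1$.

By Lemma 5.1 there is $x\ge0$ such that $q^x\equiv U\pmod{\beta^{n+1}}$. Since $U<\beta^{n+1}$ we have $q^x=U+\beta^{n+1}K$, with $K\ge0$. Set $V=q^x$ and choose $r_3$ such that $K<\beta^{r_3}$.

As $L\le n$, Lemma 5.2 shows that $q^xW\equiv UW\equiv M\pmod{\beta^L}$. Both $M$ and $W$ are positive and less than $\beta^L$, so
$$q^xW=M+\beta^LJ,\quad\text{with }0\le J<q^x.$$
Put $h=n+3+r_3+x$ and
$$\begin{gathered}
r_1=s-t-1,\qquad r_2=n-s-1,\qquad r_4=r_8=x,\qquad r_5=L-1,\\
r_6=r_7=h+L,\qquad r_9=L-2,\qquad r_{10}=h .
\end{gathered}$$
By Lemma 6.1 these data arise from a successful path, with label $g$ say. From (6.1) we have $y=x$, $a=b=0$ and $k=h$. The terms of (6.2) therefore cancel in pairs, and $g_tg=[0,1]$ is the identity. Thus (i) implies (ii), which completes the proof. ∎
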